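# Exact critical mass of trapped N-soliton solutions of the nonlinear Schrödinger equation, and a bound valid for every trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse problem method gives the potential in which a chosen profile solves the nonlinear Schrödinger equation (NLSE) exactly. Cooper, Khare, Dawson, Charalampidis and Saxena used it to construct trapped $N$-soliton solutions, and estimated their critical mass $M_c$ for attractive interactions ($g<0$). We determine $M_c$ exactly for nodeless profiles, and then ask how large the choice of profile and trap can make it. In two dimensions, the supremum of $|g|M_c$ over all numbers, shapes and positions of the peaks lies strictly between the Townes mass $11.70\ldots$ and $11.886$. The upper bound also holds for every local energy minimizer, in every potential bounded below and on every domain. We give trap-independent bounds in one and three dimensions as well. For sums of $N$ Gaussians with arbitrary centers we find the sharp asymptotics of $M_c$, which is exponentially small. In an example where $M_c\approx8$–$10$ was reported, the true value is below $4\times10^{-10}$.

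> An attractive Bose–Einstein condensate becomes unstable when it holds too many atoms. One might hope to raise the limit by shaping the trap, for instance by sharing the atoms among many wells. We show that in the plane a suitable potential does hold a metastable condensate above the usual collapse threshold, but that no potential gains more than 1.6%. Splitting the condensate into well-separated Gaussian peaks lowers the limit exponentially.

## I. Introduction

The NLSE with an external potential, or Gross–Pitaevskii equation, describes a trapped condensate of mass $M$. In two dimensions (2D), the natural scale for attractive interactions is the Townes mass $m_T=\int Q^2\approx11.70$, where $Q$ is the positive radial decaying solution of $\nabla^2Q-Q+Q^3=0$.

In confining potentials, global energy minimizers exist precisely when $|g|M<m_T$ [1]. For harmonic and harmonic-plus-quartic traps there is no positive solution of larger mass [2]. These results do not limit metastable states in other traps. On each bounded domain, Pierotti and Verzini [3] showed by a blow-up argument that solutions of bounded Morse index have bounded mass. Their bound is not explicit and depends on the domain. The atom number has also been optimized within the family of harmonic traps [4].

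The inverse problem method [5] treats all traps at once, because it starts from the wave function. Cooper *et al.* [6] applied it to $N$-peak profiles. They estimated $M_c$ from dilations (Derrick's theorem), from translations, and from numerical Bogoliubov–de Gennes (BdG) spectra. A test along one family of deformations can only bound $M_c$ from above. Moreover, in a fixed double well, symmetry breaking is known to set in at an exponentially small mass [7,8].

Here we first express $M_c$ as a weighted Poincaré constant of the profile. This step adapts the classical stability theory of Refs. [9,10]. Our main result, Theorem 2, then locates the largest possible 2D critical mass to within 1.6%. Its proof borrows the balancing idea of Hersch [11]. We know of no earlier bound of this kind that is independent of the trap.

Section II sets up the method and states the stability criterion. Section III treats arbitrary traps, and Sec. IV the $N$-Gaussian solutions. The criterion is proved in Sec. V, and Sec. VI concludes.

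## II. Inverse problem method and the exact critical mass

In dimension $d=1,2,3$, and in the units of Ref. [6], the NLSE is

$$
i\partial_t\psi=\{-\nabla^2+V(\mathbf r)+g|\psi|^2\}\psi. \tag{1}
$$

It conserves the mass $\int|\psi|^2$ and the energy $E=\int(|\nabla\psi|^2+V|\psi|^2+\frac g2|\psi|^4)$. We write $\|\cdot\|$ for the $L^2$ norm.

Let $u$ be smooth and positive, with $\|u\|=1$ and $u\to0$ at infinity. Then $\psi_0=\sqrt M\,u\,e^{-i\mu t}$ solves Eq. (1) in the potential

$$
V=\mu+U-gMu^2,\qquad U=\nabla^2u/u. \tag{2}
$$

This potential is held fixed when $\psi_0$ is perturbed. Put

$$
h=-\nabla^2+U,\qquad L=h+2gMu^2 .
$$

For $\psi=e^{-i\mu t}(\sqrt M u+\xi+i\zeta)$ with $\xi,\zeta$ real, the linear response (BdG) equations are

$$
\partial_t\xi=h\zeta,\qquad \partial_t\zeta=-L\xi. \tag{3}
$$

We call $u$ *admissible* if $U$ is bounded below and $0$ is isolated in the spectrum of $h$. This covers every positive decaying bound state of every smooth potential bounded below, provided $\mu$ lies below the essential spectrum of $-\nabla^2+V$.

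The energy space $X\subset H^1$ has norm $\|\phi\|_X^2=\|\phi\|^2+\langle\phi,h\phi\rangle$. Integration by parts gives

$$
\langle uf,h\,uf\rangle=\int u^2|\nabla f|^2. \tag{4}
$$

Hence $u$ spans the kernel of $h$, and $h\ge\epsilon_0>0$ on $u^\perp$.

Let $\mathcal D$ denote the smooth real functions that are constant outside a compact set. Define

$$
m_c[u]=\inf\left\{\frac{\int u^2|\nabla f|^2}{2\int u^4f^2}\;:\;0\ne f\in\mathcal D,\ \int u^2f=0\right\}. \tag{5}
$$

The corresponding functions $uf$ are dense among the real functions in $X\cap u^\perp$. Also $m_c\ge\epsilon_0/(2\max u^2)>0$.

Orbital stability means that data close in $X$ to the circle $\{e^{i\theta}\sqrt Mu\}$ stay close to it for all $t\ge0$. In statements about orbital stability or instability, we also assume that the derivatives of $V$ of order two and higher are bounded. Equation (1) is then locally well posed in $X$, conserves mass and energy, and its solutions continue as long as they remain bounded in $X$ [12].

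**Theorem 1.** *Let $u$ be admissible.*

*(a) If $g>0$, or if $g<0$ and $|g|M<m_c[u]$, then $\psi_0$ is a local minimizer of $E$ at fixed mass and is orbitally stable.*

*(b) If $g<0$ and $|g|M>m_c[u]$, then Eqs. (3) have an exponentially growing mode and $\psi_0$ is orbitally unstable.*

Thus $M_c=m_c[u]/|g|$. The proof is in Sec. V.

## III. Critical mass in arbitrary traps

Let $g<0$. We call an integrable density $\rho\ge0$, with $m=\int\rho>0$, *stable* if

$$
\int\rho|\nabla f|^2\ge2\int\rho^2f^2\quad\text{for all }f\in\mathcal D\text{ with }\int\rho f=0. \tag{6}
$$

By Eq. (5), the density $m_c[u]\,u^2$ is stable.

So is $|g||\Psi|^2$ for any local minimizer $\Psi$ of $E$ at fixed mass. Here $\Psi$ may be complex, $V$ may be any measurable function bounded below, and Dirichlet conditions may be imposed on any open set. To see this, note that $\Psi_s=\Psi\sqrt{1+sf}$ has constant mass, and that

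$$
E[\Psi_s]=(\text{affine in }s)+\frac{s^2}4\int\frac{|\Psi|^2|\nabla f|^2}{1+sf}+\frac{gs^2}{2}\int|\Psi|^4f^2 .
$$

The potential appears only in the affine part. Nonnegativity of the second derivative at $s=0$ is condition (6).

Condition (6) is invariant under $\rho(\mathbf r)\mapsto\ell^2\rho(\mathbf r_0+\ell\mathbf r)$, which multiplies $m$ by $\ell^{2-d}$.

### A. Two dimensions

**Theorem 2.** *Every stable density in the plane satisfies*

$$
m\le\bar m=\frac{\pi}{13152}\left(\frac{8301227}{105}-42272\ln2\right)=11.8857\ldots \tag{7}
$$

*On the other hand, some radial admissible profile has $m_c>m_T$. Hence*

$$
m_T<\sup_u m_c[u]<11.886 .
$$

In particular, every admissible $N$-soliton solution with $|g|M\ge11.886$ is unstable, whatever $N$ is. No trap has a local energy minimizer of such a mass.

#### 1. The upper bound

*Step 1: decay.* Take $\chi_R\in\mathcal D$ with values in $[0,1]$, equal to $0$ for $r\le R$ and to $1$ for $r\ge2R$, with $|\nabla\chi_R|\le2/R$. Let $\bar\chi=m^{-1}\int\rho\chi_R$. Condition (6) for $f=\chi_R-\bar\chi$ gives

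$$
4m/R^2\ge2\bar\chi^2\int_{r<R}\rho^2 .
$$

Therefore $\int_{r>2R}\rho\le m\bar\chi=O(1/R)$, and so $\int\rho\,r^{2/3}<\infty$.

*Step 2: balancing.* For $\mathbf r_0\in\mathbb R^2$ and $\ell>0$, let

$$
F(\mathbf r_0,\ell)=\int\rho\,\bigl(\ell+|\mathbf r-\mathbf r_0|^2/\ell\bigr)^{1/3}.
$$

We have $F\ge m\ell^{1/3}$ and $F\ge\ell^{-1/3}\int\rho|\mathbf r-\mathbf r_0|^{2/3}$. The last integral is positive and continuous, and diverges as $|\mathbf r_0|\to\infty$. So $F$ attains its minimum.

After a translation and a dilation, which preserve $m$, the minimum is at $(\mathbf 0,1)$. The three first derivatives of $F$ vanish there, which says that

$$
\int\rho\,\Phi=0,\qquad \Phi=\frac{(2x,\;2y,\;1-r^2)}{(1+r^2)^{2/3}}. \tag{8}
$$

Apply (6) to $(1-\chi_R)\Phi_k$ minus its mean, and let $R\to\infty$. The means tend to zero, and the gradients are uniformly bounded. Dominated convergence, Fatou's lemma and summation over $k=1,2,3$ give

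$$
\int\rho|\nabla\Phi|^2\ge2\int\rho^2|\Phi|^2. \tag{9}
$$

*Step 3: completing the square.* Put $\tau=(1+r^2)^{-1/3}$. Then $\Phi=\mathbf n/\tau$, where $\mathbf n$ is the inverse stereographic projection, with $|\mathbf n|=1$ and $|\nabla\mathbf n|^2=8\tau^6$. Since $|\nabla\tau^{-1}|^2=\frac49(\tau-\tau^4)$,

$$
|\Phi|^2=\tau^{-2},\qquad \Phi_3=2\tau^2-\tau^{-1},\qquad |\nabla\Phi|^2=\tfrac{68}9\tau^4+\tfrac49\tau .
$$

Set $\kappa=137/36$ and $W=|\nabla\Phi|^2+3\Phi_3+\kappa$. Explicitly,

$$
36\,W=272\tau^4+216\tau^2+16\tau+137-108/\tau .
$$

This is increasing in $\tau$ and vanishes at $\tau=1/2$.

Equations (8) and (9) give the first inequality below. The second follows by maximizing pointwise over $\rho\ge0$:

$$
\kappa m\le\int\bigl(\rho W-2\rho^2|\Phi|^2\bigr)\le\int\frac{W_+^2}{8|\Phi|^2}=\frac{3\pi}8\int_{1/2}^1\frac{W^2}{\tau^2}\,d\tau. \tag{10}
$$

Here $W_+=\max(W,0)$, and the area element is $3\pi\tau^{-4}d\tau$. The last integral is evaluated in the Appendix and gives Eq. (7). ∎

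#### 2. Stable solitons above the Townes mass

We use the following known properties of $Q$ [9,13]:

- The operator $L_Q=-\nabla^2+1-3Q^2$ is nonnegative on $Q^\perp$, and its kernel is spanned by $\partial_xQ$ and $\partial_yQ$.
- $L_Q(Q+rQ')=-2Q$ and $\int Q^4=2m_T$.
- $Q$ decays like the Bessel function $K_0$, so that $v=Q'/Q=-1+O(1/r)$.

Let $\mathcal H$ be the space of real $f$ with $\|f\|_{\mathcal H}=\|Qf\|_{H^1}<\infty$ and $\int Q^2f=0$. On $\mathcal H$,

$$
B_0(f)=\int\bigl(Q^2|\nabla f|^2-2Q^4f^2\bigr)=\langle Qf,L_QQf\rangle\ge0 .
$$

A null vector satisfies $L_QQf\in\mathbb RQ$. The null space is therefore spanned by

$$
f_1=vx/r,\qquad f_2=vy/r,\qquad f_3=1+rv .
$$

Since the essential spectrum of $L_Q$ is $[1,\infty)$, the form $B_0$ is coercive on the orthogonal complement of this null space. We will deform $Q^2$ at fixed mass so that all three null directions become positive.

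Let $\rho_\varepsilon=Q^2+\varepsilon\eta$, where $\eta$ is smooth, radial and compactly supported, with $\int\eta=0$. The functions of zero $\rho_\varepsilon$-mean are exactly

$$
\tilde f=f-\frac{\varepsilon}{m_T}\int\eta f,\qquad f\in\mathcal H .
$$

Expanding in $\varepsilon$,

$$
\int\bigl(\rho_\varepsilon|\nabla\tilde f|^2-2\rho_\varepsilon^2\tilde f^2\bigr)=B_0(f)+\varepsilon B_1(f)+O(\varepsilon^2\|f\|_{\mathcal H}^2), \tag{11}
$$

where

$$
B_1(f)=\int\eta\bigl(|\nabla f|^2-4Q^2f^2\bigr)+\frac4{m_T}\int Q^4f\int\eta f .
$$

By parity, $B_1$ is diagonal on $f_1,f_2,f_3$. Using $\int Q^4f_3=\frac12\int Q^4=m_T$, we find $B_1(f_1)=B_1(f_2)=\int\eta P_1$ and $B_1(f_3)=\int\eta P_3$, with

$$
P_1=\tfrac12\bigl(v'^2+v^2/r^2\bigr)-2Q^2v^2,\qquad P_3=f_3'^2-4Q^2f_3^2+4f_3 .
$$

The equation for $Q$ reads $v'+v^2+v/r=1-Q^2$. At infinity it gives $v'\to0$ and $f_3'=r(1-Q^2-v^2)=O(1)$. Thus $P_1\to0$ and $P_3\to-\infty$. At the origin, $P_1(0)=(1-Q(0)^2)^2/4>0$, because $Q(0)=1$ would force $Q\equiv1$.

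The functions $1,P_1,P_3$ are therefore linearly independent, and we can choose $\eta$ with

$$
\int\eta=0,\qquad\int\eta P_1=\int\eta P_3=1 .
$$

Split $f=k+z$, with $k$ in the null space and $z$ orthogonal to it. For small $\varepsilon>0$, expression (11) is at least

$$
c\|z\|_{\mathcal H}^2+c\varepsilon\|k\|_{\mathcal H}^2-C\varepsilon\|z\|_{\mathcal H}\|f\|_{\mathcal H}-C\varepsilon^2\|f\|_{\mathcal H}^2\ge c'\varepsilon\|f\|_{\mathcal H}^2\ge2c''\varepsilon\int\rho_\varepsilon^2\tilde f^2 ,
$$

with positive constants independent of $\varepsilon$. The profile $u_\varepsilon=(\rho_\varepsilon/m_T)^{1/2}$ is admissible, since its $U$ equals $1-Q^2$ outside a compact set. We conclude that $m_c[u_\varepsilon]\ge(1+c''\varepsilon)m_T$. ∎

Take $\mu=-1$ and $|g|M$ slightly above $m_T$. The stabilizing potential (2) is then smooth, radial, exponentially decaying, and as small as we wish.

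### B. One and three dimensions

Here $m$ is not scale invariant, so a bound must involve a length. Let $\sigma$ be the root-mean-square radius of $\rho/m$ about its center of mass.

**Theorem 3.** *A stable density with $\sigma<\infty$ satisfies*

$$
m\sigma\le2\pi\quad(d=1),\qquad m\le8\pi\Bigl(\frac{16\pi}3-9\sqrt3\Bigr)\sigma\quad(d=3).
$$

*Proof.* Center $\rho$ and scale it so that $\sigma=1$. Put $Y=1+r^2$ and $\Phi=(2\mathbf r,1-r^2)$. Then $\int\rho\Phi=0$, $|\Phi|=Y$ and $|\nabla\Phi|^2=4d+4r^2$.

The cutoff argument for Eq. (9) still applies, because the gradients are dominated by $C(1+r)$. It gives

$$
\int\rho^2Y^2\le2(d+1)m .
$$

For $d=1$, the Cauchy–Schwarz inequality yields $m^2\le4m\int Y^{-2}=2\pi m$. For $d=3$ we apply it to $2m=\int\rho(4-Y)$:

$$
4m^2\le8m\int(4/Y-1)_+^2=32\pi m\Bigl(\frac{16\pi}3-9\sqrt3\Bigr).
$$

Undoing the scaling completes the proof. ∎

In 3D, with $M$ the atom number and $a_s$ the scattering length, $g=8\pi a_s$. A metastable condensate in any trap therefore has $M|a_s|<1.167\,\sigma$. We do not claim that the constants in Theorem 3 are sharp.

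## IV. Multi-soliton solutions

For distinct centers $\mathbf q_1,\dots,\mathbf q_N$, let

$$
G_j=e^{-a|\mathbf r-\mathbf q_j|^2/2},\qquad S=\sum_jG_j,\qquad u=S/\|S\| .
$$

With $w_j=G_j/S$, we have $U=a^2\sum_jw_j|\mathbf r-\mathbf q_j|^2-ad$. This tends to infinity, so $u$ is admissible.

The derivatives of $V$ of order two and higher are bounded. Indeed, at a point whose nearest center is $\mathbf q_i$, the affine functions $l_j=|\mathbf r-\mathbf q_j|^2-|\mathbf r-\mathbf q_i|^2$ are nonnegative, and $|\partial^\alpha w_j|\le C_\alpha w_j\le C_\alpha e^{-al_j/2}$.

Theorem 1 therefore applies in full, with

$$
m_c=\frac{\|S\|^2}2\inf_{\int S^2f=0}\frac{D[f]}{\int S^4f^2},\qquad D[f]=\int S^2|\nabla f|^2. \tag{12}
$$

### A. Two solitons

In 1D, with centers $\pm q$, take

$$
f=\frac{G_1-G_2}S=\tanh(aqx).
$$

This perturbation transfers mass from one peak to the other. We have $\|S\|^2=2\sqrt{\pi/a}\,(1+e^{-aq^2})$, and

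$$
D[f]=4a^2q^2e^{-aq^2}\int e^{-ax^2}\operatorname{sech}^2(aqx)\,dx\le8aq\,e^{-aq^2},
$$

$$
\int S^4f^2=\int(G_1^2-G_2^2)^2=2\sqrt{\pi/2a}\,(1-e^{-2aq^2}).
$$

Each transverse factor $e^{-by^2/2}$ multiplies the resulting bound by $\sqrt{2\pi/b}$. Thus, for all $a,b,q>0$,

$$
|g|M_c\le\Bigl(\frac{2\pi}b\Bigr)^{(d-1)/2}\frac{4\sqrt2\,aq}{e^{aq^2}-1}. \tag{13}
$$

For $g=-1$, the comparison with Ref. [6] is as follows.

| Two Gaussians | $M_c$ in Ref. [6] | Eq. (13) |
|---|---|---|
| 1D, $a=1$, $q=5$ | $\approx10$ (Derrick), $\approx8$ (BdG) | $M_c<4\times10^{-10}$ |
| 2D, $a=b=1$, $q=5$ | $\approx30$ (Derrick) | $M_c<10^{-9}$ |

The deformations used in Ref. [6] are even in $x$, so they cannot detect this odd mode.

The instability is also expected to be slow. A heuristic two-mode estimate, which we do not use elsewhere, gives a growth rate of about $10^{-5}\sqrt M$ in the 1D example. Such a rate would be invisible on a plot of the spectrum. The BdG threshold of Ref. [6] should therefore be read as the onset of fast instability.

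### B. N solitons

Let $N\ge2$. Let $q$ be the smallest number such that joining all centers at distance at most $2q$ gives a connected graph.

Joining only the centers at distance less than $2q$ splits them into at least two *clusters*. A *link* is a pair of centers in different clusters at distance exactly $2q$. Define

$$
\lambda=\min\sum_{\text{links }\{i,j\}}(c_i-c_j)^2>0,
$$

where $c\in\mathbb R^N$ is constant on each cluster, $\sum c_j=0$ and $\sum c_j^2=1$.

**Theorem 4.** *For fixed centers, as $a\to\infty$,*

$$
|g|M_c=(1+o(1))\,\sqrt2\,N\lambda\,aq\Bigl(\frac{2\pi}a\Bigr)^{(d-1)/2}e^{-aq^2}. \tag{14}
$$

For two peaks $\lambda=2$, so Eq. (13) with $b=a$ is asymptotically exact. The equilateral triangle of Ref. [6] has $\lambda=3$. An equally spaced chain has $\lambda=4\sin^2(\pi/2N)$.

The lower bound below uses a transport estimate for differences of means, an idea used by Menz and Schlichting for the Eyring–Kramers formula [14].

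*Proof.* Put

$$
\nu=\int G_j^4=\Bigl(\frac\pi{2a}\Bigr)^{d/2},\qquad C(p)=2ap\Bigl(\frac\pi a\Bigr)^{(d-1)/2}e^{-ap^2}.
$$

Products that involve two different $G_j$ have exponentially small integrals, so $\|S\|^2\sim N(\pi/a)^{d/2}$. It suffices to show that the infimum in Eq. (12) is $(1+o(1))\lambda C(q)/\nu$.

*Step 1: one pair.* Let $|\mathbf q_i-\mathbf q_j|=2p$. Use coordinates $(s,\mathbf y)$ along and across the pair, centered at its midpoint. Then

$$
G_i+G_j=2e^{-a(p^2+s^2+|\mathbf y|^2)/2}\cosh(aps).
$$

With $\gamma(\mathbf r)=(a/\pi)^{d/2}e^{-ar^2}$, define

$$
\mathbf J_{ij}=(\mathbf q_i-\mathbf q_j)\int_0^1\gamma\bigl(\mathbf r-\mathbf q_j-t(\mathbf q_i-\mathbf q_j)\bigr)\,dt,
$$

$$
T_{ij}=\frac{2ap\,G_iG_j}{G_i+G_j},\qquad R_{ij}=\frac{|\mathbf J_{ij}|}{G_i+G_j}.
$$

Since $T_{ij}=ap\,e^{-a(p^2+s^2+|\mathbf y|^2)/2}\operatorname{sech}(aps)$, we have $\|T_{ij}\|^2\le C(p)$. Next,

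$$
R_{ij}^2=\Bigl(\frac a\pi\Bigr)^{d-1}e^{-a|\mathbf y|^2}\,\frac{\vartheta(s)^2e^{a(p^2+s^2)}}{4\cosh^2(aps)},\qquad \vartheta(s)=\sqrt{\frac a\pi}\int_{-p}^pe^{-a(s-t)^2}dt .
$$

For $|s|>p$ we have $\vartheta\le e^{-a(|s|-p)^2}$, so the last fraction is at most $e^{-a(|s|-p)^2}$. For $|s|\le p$ we use $\vartheta\le1$ and the variable $aps$. Dominated convergence applies because $e^{as^2}\le e^{ap|s|}$. Together these give

$$
\|R_{ij}\|^2\le(1+o(1))/C(p).
$$

The same formulas show that $T_{ij}/\sqrt{C(p)}$ and $\sqrt{C(p)}\,R_{ij}$ have norm $o(1)$ outside any fixed ball about the midpoint.

Different links have different midpoints. Otherwise an endpoint of one link would be at distance less than $2q$ from both endpoints of the other, placing them in one cluster. So each of these two normalized families is asymptotically orthogonal over the links.

*Step 2: upper bound.* Let $c$ attain $\lambda$, and take $f=\sum c_jG_j/S$. Then

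$$
S\nabla f=a\sum_{i<j}(c_i-c_j)(\mathbf q_i-\mathbf q_j)\frac{G_iG_j}S,\qquad S|\nabla f|\le\sum_{i<j}|c_i-c_j|T_{ij}.
$$

Pairs within a cluster contribute nothing. The remaining pairs that are not links have $p>q$, and so $C(p)=o(C(q))$. Hence $D[f]\le(\lambda+o(1))C(q)$.

The mean $\int u^2f$ is $o(1)$. After it is subtracted, $\int S^4f^2=(1+o(1))\nu$. This proves the upper bound.

*Step 3: lower bound.* Let $f\in\mathcal D$ satisfy $\int S^2f=0$ and $D[f]=C(q)$. All errors below are uniform in $f$. Set $c_j=\int\gamma(\mathbf r-\mathbf q_j)f$. Then

$$
|c_i-c_j|=\Bigl|\int\mathbf J_{ij}\cdot\nabla f\Bigr|\le\int R_{ij}\,S|\nabla f| .
$$

For pairs with $p<q$, this gives $c_i-c_j=o(1)$. For the links, asymptotic orthogonality gives

$$
\sum_{\text{links}}(c_i-c_j)^2\le1+o(1).
$$

By connectedness, all the differences $c_i-c_j$ are bounded.

The Gaussian Poincaré inequality gives

$$
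\|G_j(f-c_j)\|^2\le\frac1{2a}\int G_j^2|\nabla f|^2\le \frac{C(q)}{2a}.
$$

So $Sf=\sum c_jG_j+Z$, with $\|Z\|$ exponentially small. Since $\int SG_j\sim(\pi/a)^{d/2}$, the constraint $\int S^2f=0$ now forces $c_j=O(1)$ and $\sum c_j=o(1)$.

Thus $c$ is within $o(1)$ of a vector that is constant on clusters and has zero sum. It follows that $\lambda\sum c_j^2\le1+o(1)$. Finally, since $S\le N$,

$$
\int S^4f^2=\nu\Bigl(\sum c_j^2+o(1)\Bigr)\le(1+o(1))\,\nu/\lambda .
$$

This is the lower bound. ∎

## V. Linear response equations and nonlinear stability

We now prove Theorem 1. Let $\Pi$ be the orthogonal projection onto $u^\perp$.

### A. Below the critical mass

By Eq. (2), the conserved quantity $E-\mu\|\psi\|^2$ equals, up to a constant,

$$
\mathcal E[\psi]=\langle\psi,h\psi\rangle+\frac g2\int\bigl(|\psi|^2-Mu^2\bigr)^2 .
$$

Write $\psi=e^{i\theta}(\alpha u+w)$, with $\alpha\ge0$ and $w=\xi+i\zeta\perp u$. Let $\delta=\bigl|\|\psi\|^2-M\bigr|$, so that $|\alpha^2-M|\le\delta+\|w\|^2$.

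For $\delta,\|w\|_X\le1$, the embedding $X\subset L^4$ gives

$$
|\psi|^2-Mu^2=2\sqrt M\,u\xi+O(\delta+\|w\|_X^2)\quad\text{in }L^2 .
$$

Therefore

$$
\mathcal E=\langle\xi,L\xi\rangle+\langle\zeta,h\zeta\rangle+O(\delta+\|w\|_X^3).
$$

If $g>0$, then $L\ge h$. If $g<0$, Eqs. (4) and (5) give $L\ge(1-|g|M/m_c)h$ on $u^\perp$. Under the hypotheses of part (a) we thus have

$$
\mathcal E\ge c\|w\|_X^2-C(\delta+\|w\|_X^3).
$$

With $\delta=0$, this proves local minimality. Along a solution, $\mathcal E$ and $\delta$ are conserved, and $\|w\|_X=\|\Pi\psi\|_X$ is continuous in time. So the inequality also proves orbital stability. ∎

### B. Above the critical mass

*A growing mode.* On the real functions in $u^\perp$, consider the self-adjoint operators

$$
A_s=\Pi L\Pi+s\,h^{-1},\qquad s\ge0 .
$$

Multiplication by $u^2$ is compact relative to $h$, so their essential spectrum lies in $[\epsilon_0,\infty)$.

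The bottom of the spectrum of $A_s$ is continuous in $s$. It is negative at $s=0$, because $|g|M>m_c$. It is also at least $2\sqrt s-2|g|M\max u^2$. Hence $A_{\Gamma^2}\,\xi=0$ for some $\Gamma>0$ and $\xi\ne0$.

With $\zeta=-L\xi/\Gamma$ we get $h\zeta=\Gamma\xi$. So $e^{\Gamma t}(\xi,\zeta)$ solves Eqs. (3).

*Orbital instability.* We use Lyapunov's classical expansion in exponentials. For $\psi=e^{-i\mu t}(\sqrt Mu+w)$, Eq. (1) becomes $\partial_tw=\mathcal Lw+\mathcal N(w)$, where

$$
\mathcal Lw=-i\bigl(hw+2gMu^2\operatorname{Re}w\bigr),\qquad
\mathcal N(w)=-ig\bigl[\sqrt M\,u\,(2|w|^2+w^2)+|w|^2w\bigr].
$$

The real-linear operator $\mathcal L$ is a bounded, relatively compact perturbation of $-ih$. Its positive eigenvalues therefore form a bounded set, which we have just shown is nonempty. Choose an eigenvalue $\Gamma$ larger than half their supremum, and let $w_1$ be a small eigenvector.

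For $k\ge2$, the operator $k\Gamma-\mathcal L$ is invertible by the Fredholm alternative. The inverses are uniformly bounded from $L^2$ to $X$. For large $k$, this follows from a Neumann series about $(k\Gamma+ih)^{-1}$.

We seek a solution $w=\sum_{k\ge1}e^{k\Gamma t}w_k$. If $\mathcal N_k$ denotes the coefficient of $e^{k\Gamma t}$ in $\mathcal N(w)$, we need

$$
w_k=(k\Gamma-\mathcal L)^{-1}\mathcal N_k,\qquad k\ge2 .
$$

Since $X\subset L^4\cap L^6$, the right side is a sum of bounded quadratic and cubic maps on $\ell^1(X)$. For small $w_1$, the contraction principle gives a solution with $\sum\|w_k\|_X<\infty$.

This defines a solution of Eq. (1) for $t\le0$ that approaches the orbit of $\psi_0$ as $t\to-\infty$. It does not lie on that orbit, because $\Pi w_1\ne0$. Indeed, if $w_1=\xi+i\zeta$ were a multiple of $u$, then $\Gamma\xi=h\zeta=0$, and hence $\Gamma\zeta=-L\xi=0$. Thus data arbitrarily close to the orbit reach a fixed distance from it. ∎

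## VI. Conclusions

For the nodeless solutions of the inverse problem method, Eq. (5) gives the exact threshold for both linear and nonlinear instability. For Gaussian $N$-soliton solutions, this threshold is set by the weakest links between the peaks. It lies far below the estimates obtained from dilations and translations.

In the plane, shaping the trap can raise the critical mass above the Townes value, but $|g|M_c$ always stays below $11.886$. We have not determined the exact supremum, nor the behavior at $M=M_c$. The bounds also leave open the dynamical stability of excited states with nodes or vortices, which need not be energy minimizers.

## Appendix: The integral in Eq. (10)

Equation (10) reads $m\le\pi I/13152$, where $I=\int_{1/2}^1(36W/\tau)^2d\tau$. The integrand is

$$
\begin{aligned}
&73984\tau^6+117504\tau^4+8704\tau^3+121184\tau^2-51840\tau+59440\\
&\qquad-42272\tau^{-1}+15313\tau^{-2}-29592\tau^{-3}+11664\tau^{-4}.
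\end{aligned}
$$

Integrating term by term,

$$
\begin{aligned}
I&=\tfrac{73406}7+\tfrac{113832}5+2040+\tfrac{106036}3-19440+29720\\
&\qquad-42272\ln2+15313-44388+27216\\
&=\tfrac{8301227}{105}-42272\ln2=49758.58\ldots
\end{aligned}
$$

## References

1. Y. Guo and R. Seiringer, Lett. Math. Phys. **104**, 141 (2014); arXiv:1301.5682.
2. M. Bai, "Strict mass monotonicity for the two-dimensional Gross–Pitaevskii equation with harmonic and quartic traps," arXiv:2612.26125.
3. D. Pierotti and G. Verzini, "Normalized bound states for the nonlinear Schrödinger equation in bounded domains," arXiv:1607.04520.
4. V. I. Yukalov and E. P. Yukalova, "Optimal trap shape for a Bose gas with attractive interactions," arXiv:cond-mat/0601512.
5. B. A. Malomed and Yu. A. Stepanyants, Chaos **20**, 013130 (2010); arXiv:1003.2701.
6. F. Cooper, A. Khare, J. F. Dawson, E. G. Charalampidis and A. Saxena, "Exact trapped $N$-soliton solutions of the nonlinear Schrödinger equation using the inverse problem method," arXiv:2309.08789.
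7. E. W. Kirr, P. G. Kevrekidis, E. Shlizerman and M. I. Weinstein, SIAM J. Math. Anal. **40**, 566 (2008); arXiv:nlin/0702038.
8. R. Fukuizumi and A. Sacchetti, J. Stat. Phys. **145**, 1546 (2011); arXiv:1104.1511.
9. M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); Commun. Pure Appl. Math. **39**, 51 (1986).
10. M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987); M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988).
11. J. Hersch, C. R. Acad. Sci. Paris Sér. A **270**, 1645 (1970).
12. Y.-G. Oh, J. Differential Equations **81**, 255 (1989); T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003), Sec. 9.2.
13. M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989); S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).
14. G. Menz and A. Schlichting, Ann. Probab. **42**, 1809 (2014).
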